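\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{T-main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\diag}{diag}

\title{The least rank of the surgery obstruction $E_8\times T^{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The surgery obstruction $E_8\times T^{2n}$ is represented by an explicit $(-1)^n$--quadratic form of rank $2n$ over $\Z[\Z^{2n}]$, and by no form of smaller rank. The form of Mio and Ranicki has rank $2^{n+3}$.
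\end{abstract}

\maketitle

\section{Introduction}

The class $E_8\times T^d$ generates the top summand in Shaneson's splitting \cite{Sh} of the Wall group $L_d(\Z[\Z^d])$. It is the algebraic input for the construction by Bryant, Ferry, Mio and Weinberger \cite[Section 7]{BFMW} of exotic homology manifolds with free abelian fundamental group, and this led to the search for an explicit representative. For $d=2n$, the instant surgery obstruction gives a form of rank $8\binom{2n}{n}$. Mio and Ranicki \cite[Theorem 8.1]{MR} used the almost symmetric forms of Clauwens to obtain one of rank $2^{n+3}$. We know of no smaller representative in the literature.

In this paper we show that the least possible rank is $2n$, and we write down a form of that rank.

Let $\Lambda_d=\Z[z_1^{\pm1},\dots,z_d^{\pm1}]$, with the involution $\bar z_i=z_i^{-1}$. A matrix of size $2m$ is written in $m\times m$ blocks, and we put
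\[
\alpha=\begin{pmatrix}A&B\\C&D\end{pmatrix},\quad
\alpha^{\rm st}=\begin{pmatrix}A\oplus1&B\oplus0\\C\oplus0&D\oplus1\end{pmatrix},\quad
\Delta_a=\begin{pmatrix}I&0\\0&aI\end{pmatrix},
\]
\[
\eta=\begin{pmatrix}0&I\\0&0\end{pmatrix},\quad J_\epsilon=\eta+\epsilon\eta^*\quad(\epsilon=\pm1).
\]
Fix $n\geqslant1$ and an odd integer $N\geqslant 6n^2-5n$. The form is built in three steps.

First, with $x=z_1+\bar z_1$ and $q=x^2+x-1$, let
\[
g=x^4+x^3-4x^2-4x+1,\quad h_1=(x+1)q,\quad h_2=x(4-x^2)(2-x)q.
\]
Let $\alpha_1$ be the $2\times2$ matrix with entries
\begin{equation}\label{E-start}
\begin{aligned}
A&=1+(1-g)^N(h_1-1),&B&=(AD-1)/C,\\
C&=(z_1-\bar z_1)^Ng,&D&=1+(1-g)^N(h_2-1).
\end{aligned}
\end{equation}

Second, for variables $y,z,w$ inverted by the involution, let
\[
t=\frac{(1-z)(1-\bar z)}{(1-y)(1-\bar y)},\qquad a=(1-z)(1-y\bar z)(1-\bar y),
\]
\[
R=\begin{pmatrix}1-t+tw&\kappa\\-\kappa&(1+\kappa)(1-t+t\bar w)\end{pmatrix},\qquad
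\kappa=t(1-t)(2-w-\bar w).
\]
Let $R_j$ be the identity matrix of size $m+1$ with $R$ inserted in rows and columns $j$ and $m+1$. Put $\gamma=R_1\cdots R_m$ and $\Gamma=\diag(\gamma,(\gamma^*)^{-1})$. For an invertible matrix $\alpha$ of size $2m$ define
\begin{equation}\label{E-theta}
\Theta_y(\alpha)=\Delta_a^{-1}\,[\alpha^{\rm st},\Gamma]\,\Delta_a,
\end{equation}
where $[F,\Gamma]=F\Gamma F^{-1}\Gamma^{-1}$. For $1\leqslant m<n$ let
\[
\alpha_{m+1}=\Theta_y(\alpha_m)\quad\text{with }(y,z,w)=(z_1,z_{2m},z_{2m+1}).
\]

Third, for a sign $\epsilon$ let
\begin{equation}\label{E-H}
H(\alpha)=\begin{pmatrix}
A^*C&A^*D+\epsilon\bar zC^*B\\
-\epsilon D^*A-zB^*C&(1-z)(1-\bar z)B^*D
\end{pmatrix}.
\end{equation}
Take $\epsilon=(-1)^{n-1}$ and $z=z_{2n}$, and for $k\in\Z$ put
\[
\Psi_{n,k}=\eta+\bigl(H(\alpha_n^k)-J_{(-1)^n}\bigr)^+ .
\]
Here $(\sum_\nu Y_\nu z^\nu)^+=\sum_{\nu>0}Y_\nu(z^\nu-1)$, the exponents $\nu\in\Z^{2n}$ being ordered lexicographically.

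\begin{mainthm}
Let $n\geqslant1$ and $k\neq0$. The $2n\times2n$ matrix $\Psi_{n,k}$ is a nonsingular $(-1)^n$--quadratic form over $\Z[\Z^{2n}]$. For one of the two orientations of $T^{2n}$, independent of $k$, it represents $k(E_8\times T^{2n})$. No form of rank less than $2n$ represents this class.
\end{mainthm}

For the other orientation one takes $-\Psi_{n,k}$. In odd dimensions we find the least rank of every integral combination of the $E_8$ classes (Theorem \ref{T-odd}). In particular, the least rank of $E_8\times T^{2n-1}$ is also $2n$.

Several ingredients are classical. The $K$--theory signature is due to Gel'fand and Mishchenko \cite{GM}; see also Lusztig \cite{Lu}, and Gromov \cite{Gr}, who studies rank as a norm on Witt groups. Formula \eqref{E-H} is a version of the Novikov--Ranicki product with a circle \cite{No,Ra} (compare Haah \cite{Ha}). The polynomials $g,h_1$ come from the interlacing cyclotomic pair which gives $W(E_8)$ in Beukers and Heckman \cite{BH}. The passage from exponential to linear size is modelled on two earlier results. One is Lundell's reduction of the Bott map, as presented by P\"uttmann and Rigas \cite{PR}. The other is Suslin's $n!$ theorem \cite{Su}, from which we take the deformation of $wI_m$ to $\diag(1,\dots,1,w^m)$. The use of commutators goes back to Bott \cite{Bo}.

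The new point is to make such a reduction with integral Laurent polynomials while preserving a hermitian form. This requires cutting the $z$--circle into two arcs. Cutting at $z=\pm1$ would introduce $1/2$. We cut at $z=1$ and $z=z_1$, which introduces $1/(1-z_1)$ instead, and this denominator is absorbed because $\alpha_1-I$ vanishes to high order at $z_1=1$.

Sections \ref{S-wall} and \ref{S-sig} collect what we need from surgery theory and $K$--theory, and Section \ref{S-lower} gives the lower bounds. The three steps are analysed in Sections \ref{S-start}--\ref{S-form} and combined in Section \ref{S-main}. Section \ref{S-odd} treats the odd-dimensional groups, and Section \ref{S-normal} interprets the result in terms of normal maps.

\section{The Wall groups of $\Z[\Z^d]$}\label{S-wall}

We follow Wall \cite[Chapters 5 and 6]{Wa}. Finitely generated projective $\Lambda_d$--modules are free \cite{Sw} and the Whitehead group of $\Z^d$ vanishes, so decorations play no role. Let $\epsilon=(-1)^j$.

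A \emph{nonsingular $\epsilon$--quadratic form} of rank $r$ is an $r\times r$ matrix $\psi$ such that $\lambda=\psi+\epsilon\psi^*$ is invertible, taken modulo matrices $\chi-\epsilon\chi^*$. The hyperbolic forms are the matrices $\eta$. The group $L_{2j}(\Lambda_d)$ is the Witt group of such forms.

The abelian group $L_{2j+1}(\Lambda_d)$ is a quotient of the stable automorphism group of the hyperbolic $\epsilon$--quadratic forms. The kernel is generated by the automorphisms with $C=0$ and by a constant matrix interchanging a hyperbolic pair. The \emph{rank} of an automorphism is its size $2m$.

For a commutative ring with involution $\Lambda$, let $U_m^\epsilon(\Lambda)$ be the group of matrices $\alpha$ of size $2m$ with $\alpha^*J_\epsilon\alpha=J_\epsilon$, that is,
\begin{equation}\label{E-unitary}
A^*C=-\epsilon C^*A,\quad B^*D=-\epsilon D^*B,\quad A^*D+\epsilon C^*B=I.
\end{equation}
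If $a$ is a unit with $\bar a=-a$, then $\Delta_a^*J_\epsilon\Delta_a=aJ_{-\epsilon}$. Hence
\begin{equation}\label{E-flip}
\Delta_a^{-1}\,U_m^\epsilon(\Lambda)\,\Delta_a=U_m^{-\epsilon}(\Lambda).
\end{equation}

Call a matrix over $\Lambda_d$ \emph{reduced} if it vanishes at $z_1=\dots=z_d=1$. The next lemma allows us to work with hermitian matrices only.

\begin{lem}\label{L-refine}
{\rm(i)} If $Y=\epsilon Y^*$ is reduced, then $Y^+$ is reduced and $Y=Y^++\epsilon(Y^+)^*$.

{\rm(ii)} If $Z$ is reduced and $Z+\epsilon Z^*=0$, then $Z=\chi-\epsilon\chi^*$ for some $\chi$.

{\rm(iii)} If $\alpha\in U_m^\epsilon(\Lambda_d)$ and $\alpha-I$ is reduced, then $\alpha$ is an automorphism of the hyperbolic $\epsilon$--quadratic form.
\end{lem}

\begin{proof}
We have $Y=\sum_{\nu\neq0}Y_\nu(z^\nu-1)$ and $Y_{-\nu}=\epsilon Y_\nu^{\,T}$, which gives (i). For (ii) apply (i) with $-\epsilon$ in place of $\epsilon$. For (iii) apply (ii) to $\alpha^*\eta\alpha-\eta$.
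\end{proof}

\begin{thm}[Shaneson \cite{Sh}, Ranicki \cite{Ra}]\label{T-split}
Products with the coordinate subtori give a decomposition
\[
L_j(\Lambda_d)=\bigoplus_{S\subseteq\{1,\dots,d\}}L_{j-|S|}(\Z)\times T^S .
\]
The summand indexed by $S$ comes from the subring on the variables $z_i$ with $i\in S$, and is killed by setting any one of them equal to $1$.
\end{thm}

Here $L_i(\Z)=\Z,0,\Z_2,0$ for $i\equiv0,1,2,3\pmod4$, and $E_8$ generates $L_0(\Z)$. Thus \emph{an element of $L_d(\Lambda_d)$ which is killed by each of the $d$ substitutions $z_i=1$ is a multiple of $E_8\times T^d$.}

\begin{thm}[Mio and Ranicki {\cite[Theorem 8.1]{MR}}]\label{T-MR}
The class $E_8\times T^{2n}$ is represented by $\psi_0\otimes\rho_1\otimes\dots\otimes\rho_n$, where $\psi_0$ is an integral matrix with $\psi_0+\psi_0^*=E_8$ and
\[
\rho_i=\begin{pmatrix}1-z_{2i-1}&z_{2i-1}z_{2i}-z_{2i-1}-z_{2i}\\1&1-z_{2i}\end{pmatrix}.
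\]
\end{thm}

\section{The signature in $K$--theory}\label{S-sig}

We evaluate Laurent polynomials on $T^d\subset\C^d$, where the involution becomes complex conjugation. The sign $\pm$ in a $K$--theory formula depends on orientation conventions, but not on the map to which the formula is applied.

We use the following standard facts \cite{At}. A map $f\colon X\to GL_m(\C)$ on a compact space has a class $[f]\in K^1(X)$, which is additive under pointwise products, block sums and concatenation of loops. The ring $K^*(T^d)$ is the exterior algebra on the classes $\theta_i=[z_i]$, and the Chern character identifies it with $H^*(T^d;\Z)$. If $Q$ is a family of projections with image bundle $E$, and $\theta_w$ is the class of a new circle variable $w$, then
\begin{equation}\label{E-product}
[wQ+I-Q]=\pm[E]\,\theta_w .
\end{equation}

For $f\colon X\to U(m)$ and $0\leqslant\tau\leqslant\pi/2$, let $P^f_\tau$ be the orthogonal projection of $\C^{2m}$ onto $\{(fv\sin\tau,\,v\cos\tau):v\in\C^m\}$. This is a path from $0\oplus I$ to $I\oplus0$. Let $Q_f$ be the loop of projections given by $P^f$ followed by the reverse of $P^I$. Its image is the bundle $E_f$ over $X\times S^1$ with clutching function $f$. So, with $\theta$ the class of the new circle,
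\begin{equation}\label{E-clutch}
[E_f]=m\pm[f]\,\theta .
\end{equation}

\subsection{Forms}

\begin{defn}
Let $\lambda=\epsilon\lambda^*$ be a family of invertible complex matrices on $X$. Let $V_+$ and $V_-$ be the positive and negative eigenbundles of $\lambda$ if $\epsilon=1$, and of $i\lambda$ if $\epsilon=-1$. The \emph{signature} of $\lambda$ is $\sig\lambda=[V_+]-[V_-]\in K^0(X)$.
\end{defn}

The signature is invariant under homotopy and congruence. It is additive, multiplicative up to sign, and zero on hyperbolic forms. It therefore defines a homomorphism $L_{2j}(\Lambda_d)\to K^0(T^d)$.

\begin{lem}\label{L-two}
Let $M=\bigl(\begin{smallmatrix}p&b\\ \bar b&p'\end{smallmatrix}\bigr)$ be a family of invertible hermitian matrices on the torus $T^2$ with coordinates $(u,z)$. Suppose that $p$ is a nonzero constant multiple of $\operatorname{Im}u$, and that $b(1,z)$ and $b(-1,z)$ have winding numbers $0$ and $\pm1$. Then $M$ is homotopic through invertible hermitian matrices to $2Q_u-I$, for one of the two directions of the $z$--circle. In particular $\sig M=\pm2\theta_1\theta_2$.
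\end{lem}

\begin{proof}
The determinant is negative at $u=1$, hence everywhere. Moving $p'$ linearly to $-p$ and then normalizing retracts the space of hermitian matrices of negative determinant onto the sphere $p^2+|b|^2=1$. Over this sphere $V_+$ is the Hopf bundle. The degree of the resulting map $T^2\to S^2$ is, up to sign, the winding number of $b$ along the boundary of the annulus $p>0$, so it is $\pm1$. The map $2Q_u-I$ also has degree $\pm1$ by \eqref{E-clutch}, and maps $T^2\to S^2$ are classified by their degree.
\end{proof}

\begin{prop}\label{P-generator}
We have $\sig(E_8\times T^{2n})=\pm2^{n+3}\theta_1\cdots\theta_{2n}$. For every $\xi\in L_{2n}(\Lambda_{2n})$, the coefficient of $\theta_1\cdots\theta_{2n}$ in $\sig\xi$ is $\pm2^{n+3}k$, where $k(E_8\times T^{2n})$ is the top component of $\xi$ in Theorem \ref{T-split}.
\end{prop}

\begin{proof}
We use Theorem \ref{T-MR}. The matrix $\rho_i^{-1}\rho_i^*$ has determinant $1$ and trace $-2$, so $n_i=I+\rho_i^{-1}\rho_i^*$ has square zero. For $0\leqslant s\leqslant1$ replace $\psi_0$ by $\psi_{0,s}=(1-s)\psi_0+sE_8/2$, and $\rho_i$ by
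\[
\rho_{i,s}=\rho_i-\tfrac s2(\rho_i+\rho_i^*)=\rho_i(I-\tfrac s2n_i).
\]
Then $\psi_{0,s}+\psi_{0,s}^*=E_8$ and $\rho_{i,s}^*=-\rho_i(I-(1-\frac s2)n_i)$. So the $(-1)^n$--symmetrization of the deformed tensor product is
\[
(E_8\otimes\rho_1\otimes\dots\otimes\rho_n)(I+\mathcal N),
\]
where each term of $\mathcal N$ has some $n_i$ as a tensor factor, the other $2\times2$ factors being $I$ or $n_j$. Hence $\mathcal N^{n+1}=0$, and the symmetrization stays invertible. At $s=1$ it is $E_8\otimes\bigotimes_i(\rho_i-\rho_i^*)/2$.

The top row of $\rho_1-\rho_1^*$ is $(\bar z_1-z_1,\ z_1z_2-z_1-z_2-1)$. Its second entry is $-2$ at $z_1=1$ and $-2z_2$ at $z_1=-1$. By Lemma \ref{L-two} the $i$th factor has signature $\pm2\theta_{2i-1}\theta_{2i}$, which proves the first statement. The second follows because each of the other summands omits a variable.
\end{proof}

\subsection{Automorphisms}

For $\alpha\colon X\to U_m^\epsilon(\C)$ put $\hat\alpha=\alpha$ if $\epsilon=1$, and $\hat\alpha=\Delta_i^{-1}\alpha\Delta_i$ with $i=\sqrt{-1}$ if $\epsilon=-1$. By \eqref{E-flip}, $\hat\alpha$ takes values in $U_m^+(\C)\cong U(m,m)$. The matrices $f_\pm=\hat A\pm\hat C$ are invertible, since $f_\pm^*f_\pm=\hat A^*\hat A+\hat C^*\hat C$ is positive definite.

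\begin{defn}
The \emph{signature} of $\alpha$ is $\sig\alpha=[f_+]-[f_-]\in K^1(X)$.
\end{defn}

Polar decomposition deformation retracts $U_m^+(\C)$ onto its compact subgroup of matrices
\[
\frac12\begin{pmatrix}f_++f_-&f_+-f_-\\f_+-f_-&f_++f_-\end{pmatrix},\qquad f_\pm\in U(m).
\]
On this subgroup $f_+$ and $f_-$ are homomorphisms, so $\sig$ is additive under products. It is unchanged by stabilization, and it vanishes if $\alpha$ is constant or if $C=0$. It therefore defines a homomorphism $L_{2j+1}(\Lambda_d)\to K^1(T^d)$. Note that conjugation by $\Delta_{-1}$ interchanges $f_+$ and $f_-$.

\section{The lower bound}\label{S-lower}

\begin{prop}\label{P-lower}
{\rm(i)} A form representing $k(E_8\times T^{2n})$ with $k\neq0$ has rank at least $2n$.

{\rm(ii)} A form whose class in $L_{2n}(\Lambda_{2n})$ has nonzero top component has rank at least $n+1$.

{\rm(iii)} If $\alpha\in U_m^\epsilon(\Lambda_d)$ and $\sig\alpha$ has a nonzero term of degree $\ell$, then $2m\geqslant\ell+1$.
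\end{prop}

\begin{proof}
Let the form have rank $r$. The bundle $V_+\oplus V_-$ is trivial, so $2[V_+]=r+\sig\lambda$.

(i) By Proposition \ref{P-generator}, $V_+$ has rank $r/2$, $\ch_j(V_+)=0$ for $0<j<n$, and $\ch_n(V_+)\neq0$. Newton's identity gives
\[
c_n(V_+)=(-1)^{n-1}(n-1)!\,\ch_n(V_+)\neq0 .
\]
Hence $r/2\geqslant n$.

(ii) Again $\ch_n(V_+)\neq0$. Let $c_\pm(s)$ be the Chern polynomials of $V_\pm$, so that $c_+c_-=1$ and
\[
c_+'(s)\,c_-(s)=\sum_{j\geqslant1}(-1)^{j-1}j!\,\ch_j(V_+)\,s^{j-1}.
\]
The left side has degree at most $r-1$, and its coefficient of $s^{r-1}$ is a multiple of $c_r(V_+\oplus V_-)=0$. Hence $n-1\leqslant r-2$.

(iii) We have $\sig\alpha=[f_-^{-1}f_+]$. The degree $\ell$ part of its Chern character is pulled back from a primitive class in $H^\ell(GL_m(\C);\mathbb Q)$. Nonzero primitive classes occur only in degrees $1,3,\dots,2m-1$.
\end{proof}

\section{An automorphism of rank $2$}\label{S-start}

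\begin{prop}\label{P-start}
The matrix $\alpha_1$ of \eqref{E-start} lies in $U_1^+(\Lambda_1)$, the matrix $\alpha_1-I$ is divisible by $(1-z_1)^N$, and $\sig\alpha_1=\pm8\theta_1$.
\end{prop}

\begin{proof}
Put $\delta=z_1-\bar z_1$, so that $\delta^2=x^2-4$. Expanding gives
\[
1-g=x(x+1)(4-x^2),\qquad 1-(x-1)g=(2-x)q^2 .
\]
The product of the right sides is $h_1h_2$, so $h_1h_2\equiv1\pmod g$. Therefore $AD\equiv1\pmod g$. Also $A\equiv D\equiv1\pmod{\delta^{2N}}$. Since $g\equiv1\pmod\delta$, it follows that $\delta^{2N}g$ divides $AD-1$. So $B$ lies in $\Lambda_1$, and $\delta^N$ divides $\alpha_1-I$. As $N$ is odd, we have $\bar A=A$, $\bar D=D$, $\bar B=-B$ and $\bar C=-C$. Together with $AD-BC=1$ this gives \eqref{E-unitary} for $\epsilon=1$.

On the circle $z_1=e^{i\varphi}$ the function $A$ is real and $C$ is imaginary, so $f_-=\overline{f_+}$. It remains to show that $f_+=A+C$ has winding number $\pm4$. This curve meets the real axis only where $\delta=0$, and then $A=1$, or where $g=0$, and then $A=h_1$.

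In terms of cyclotomic polynomials, $g=z_1^{-4}\Phi_{30}(z_1)$ and $h_1=z_1^{-3}\Phi_3(z_1)\Phi_5(z_1)$. Both are positive at $\varphi=0$. For $0<\varphi<\pi$ their zeros are simple and occur at
\[
15\varphi/\pi=1,7,11,13\ \ \text{for }g,\qquad 15\varphi/\pi=6,10,12\ \ \text{for }h_1 .
\]
So $h_1$ is negative at exactly two zeros of $g$, namely $7$ and $13$, and at both of these $g$ passes from negative to positive. Thus for $0<\varphi<\pi$ the curve crosses the negative real axis twice, in the same direction. Since $f_+(e^{-i\varphi})=\overline{f_+(e^{i\varphi})}$, the other half circle contributes the same amount.
\end{proof}

\section{The commutator construction}\label{S-comm}

Let $\mathcal U_m^\epsilon(d,N)$ be the group of $\alpha\in U_m^\epsilon(\Lambda_d)$ such that $\alpha-I$ is divisible by
\[
(1-z_1)^N(1-z_2)\cdots(1-z_d).
\]
In this section $N$ is any integer with $N\geqslant12m+2$, and $\alpha\in\mathcal U_m^\epsilon(d,N)$. In \eqref{E-theta} we take $z=z_{d+1}$ and $w=z_{d+2}$. We keep $y$ as an independent variable, and write $\Theta(\alpha)$ for the result of substituting $y=z_1$.

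\begin{prop}\label{P-integral}
The entries of $\Theta_y(\alpha)-I$ lie in
\begin{equation}\label{E-pole}
(1-z_1)^N(1-y)^{-12m-1}\,\Lambda_{d+2}[y^{\pm1}],
\end{equation}
and $\Theta(\alpha)\in\mathcal U_{m+1}^{-\epsilon}(d+2,\,N-12m-1)$.
\end{prop}

\begin{proof}
Since $(1-t+tw)(1-t+t\bar w)=1-\kappa$, the matrix $R$ has determinant $1$. It has degree $3$ in $t$. It equals $I$ at $t=0$ and at $w=1$, and equals $\diag(w,\bar w)$ at $t=1$. Hence
\[
\gamma|_{t=0}=\gamma|_{w=1}=I,\qquad \gamma|_{t=1}=wI_m\oplus w^{-m}.
\]
As $\bar t=t$, both $\Gamma$ and $\Gamma^{-1}$ are polynomials in $t$ of degree at most $3m$ with coefficients in $\Z[w^{\pm1}]$. The matrix $\Gamma$ preserves $J_\epsilon$. Moreover $\bar a=-a$, so $\Theta_y(\alpha)$ preserves $J_{-\epsilon}$ by \eqref{E-flip}.

Put $F=\alpha^{\rm st}$ and $\Gamma_1=\Gamma|_{t=1}$. Then $\Gamma_1$ commutes with $F$, and
\[
\Gamma=(1-t)I+t\Gamma_1+t(1-t)\Gamma'
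\]
with $\Gamma'$ of degree at most $3m-2$ in $t$. Therefore
\begin{equation}\label{E-comm}
[F,\Gamma]-I=t(1-t)W,\qquad W=\bigl((F-I)\Gamma'-\Gamma'(F-I)\bigr)F^{-1}\Gamma^{-1}.
\end{equation}
The matrix $W$ has degree at most $6m-2$ in $t$, so its pole at $y=1$ has order at most $12m-4$.

The blocks of $\Theta_y(\alpha)-I$ are the blocks of $W$ multiplied by $t(1-t)$, by $at(1-t)$, or by
\[
\frac{t(1-t)}a=\frac{(1-\bar z)(z-\bar y)}{(1-y)^2(1-\bar y)^3}.
\]
The last identity follows from $1-t=(1-y\bar z)(z-\bar y)/((1-y)(1-\bar y))$. Each of the three factors is a Laurent polynomial divided by $(1-y)^5$. This proves \eqref{E-pole}.

Each of the three factors vanishes at $z=1$. The matrix $W$ vanishes at $w=1$, where $\Gamma'=0$, and at $z_j=1$ for $2\leqslant j\leqslant d$, where $F=I$. Substituting $y=z_1$ and using unique factorization gives the second statement.
\end{proof}

To find the signature of $\Theta(\alpha)$ we use a commutator description of the Bott map.

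\begin{lem}\label{L-bott}
Let $f\colon X\to U(m)$. Let $\gamma\colon[0,1]\times S^1\to U(m+1)$ satisfy $\gamma(0,w)=I$ and $\gamma(1,w)=wI_m\oplus w^{-m}$. Then the commutator of $f\oplus1$ and $\gamma$ is a loop at $I$, and its class in $K^1(X\times S^1\times S^1)$ is $\pm[f]\,\theta\,\theta_w$. Here $\theta$ is the class of the loop variable.
\end{lem}

\begin{proof}
Stabilize to $U(2m)$ and put $F=f\oplus I_m$. For any path $\gamma$ in $U(2m)$, depending on $w$, whose endpoints commute with $F$, let $b(\gamma)$ be the class of the loop $F\gamma F^{-1}\gamma^{-1}$.

The class $b(\gamma)$ depends only on the endpoints of $\gamma$. Indeed, if $\omega$ is a loop at $I$, then
\[
b(\omega\gamma)=[F\omega F^{-1}]+b(\gamma)-[\omega]=b(\gamma).
\]
Also, the commutator itself is unchanged if $\gamma$ is multiplied on the right by a path in $I_m\oplus U(m)$. Now $w\mapsto\diag(w^{-m},1,\dots,1)$ and $w\mapsto w^{-1}I_m$ are homotopic in $U(m)$. So we may assume that $\gamma$ runs from $I$ to $wI_m\oplus w^{-1}I_m$. Multiplying by $I_m\oplus wI_m$, we may assume instead that it runs from $I_m\oplus wI_m$ to $wI_m\oplus I_m$.

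We may therefore take $\gamma=wP^I+I-P^I$, so that $F\gamma F^{-1}=wP^f+I-P^f$. The loop
\[
(wQ_f+I-Q_f)(wQ_I+I-Q_I)^{-1}
\]
consists of $F\gamma F^{-1}\gamma^{-1}$ followed by the constant loop. By \eqref{E-product} and \eqref{E-clutch} its class is $\pm([E_f]-m)\theta_w=\pm[f]\theta\theta_w$.
\end{proof}

\begin{prop}\label{P-double}
$\sig\Theta(\alpha)=\pm2\,\sig(\alpha)\,\theta_{d+1}\theta_{d+2}$.
\end{prop}

\begin{proof}
We make two deformations through maps $T^{d+2}\to U_{m+1}^{-\epsilon}(\C)$.

First we move $y$ from $z_1$ to $-1$. For $z_1=e^{i\varphi}$ with $0<\varphi<2\pi$, put
\[
y_s=e^{i((1-s)\varphi+s\pi)}\qquad(0\leqslant s\leqslant1).
\]
Then $|1-y_s|\geqslant|1-z_1|$. By \eqref{E-pole}, $\Theta_{y_s}(\alpha)-I$ is continuous for $z_1\neq1$ and is uniformly $O(|1-z_1|^{N-12m-1})$. So it extends continuously by zero to $z_1=1$. This is a homotopy from $\Theta(\alpha)$ to $\Theta_{-1}(\alpha)$.

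At $y=-1$ and $z=e^{i\phi}$ we have
\[
t=\sin^2(\phi/2),\qquad a=-4i\sin\phi,\qquad t(1-t)=\tfrac14\sin^2\phi .
\]
By \eqref{E-comm}, $[F,\Gamma]-I=O(\sin^2\phi)$. Next, on each open half of the $z$--circle, deform $a$ linearly to the constant $-i\operatorname{sign}(\sin\phi)$. Throughout, $a$ is imaginary and $|a|\geqslant|\sin\phi|$. So this too is a homotopy, with constant value $I$ at $z=\pm1$.

Let $c=[\hat F,\Gamma]$, regarded as a loop in $U_{m+1}^+(\C)$ with parameter $t\in[0,1]$, and let $c_\pm=f_\pm(c)$. Apply the hat operation to the deformed map. The result is $c$ on one half of the $z$--circle and $\Delta_{-1}c\,\Delta_{-1}$ on the other, and $t$ runs in opposite directions on the two halves. Since $\Delta_{-1}$ interchanges $f_+$ and $f_-$,
\[
\sig\Theta(\alpha)=\pm\bigl(([c_+]-[c_-])-([c_-]-[c_+])\bigr)=\pm2([c_+]-[c_-]).
\]

Finally, use polar decomposition to deform $\hat\alpha$ into the compact subgroup, and $\gamma$ into $U(m+1)$ relative to $t=0,1$. Then $\Gamma=\diag(\gamma,\gamma)$, and $c_\pm$ is the commutator of $f_\pm\oplus1$ and $\gamma$, where $f_\pm=f_\pm(\hat\alpha)$. Lemma \ref{L-bott} applies to $c_+$ and $c_-$ with the same sign, and gives $[c_+]-[c_-]=\pm\sig(\alpha)\theta_{d+1}\theta_{d+2}$.
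\end{proof}

\section{The form associated with an automorphism}\label{S-form}

The last variable is adjoined without any increase in rank.

\begin{prop}\label{P-form}
Let $\alpha\in U_m^\epsilon(\Lambda_d)$, and define $H(\alpha)$ by \eqref{E-H} with $z=z_{d+1}$.

{\rm(i)} $H(\alpha)$ is invertible over $\Lambda_{d+1}$, and $H(\alpha)^*=-\epsilon H(\alpha)$. Moreover $H(I)=J_{-\epsilon}$, and
\[
H(\alpha)|_{z=1}=\begin{pmatrix}A^*C&I\\-\epsilon I&0\end{pmatrix}.
\]

{\rm(ii)} $\sig H(\alpha)=\pm2\,\sig(\alpha)\,\theta_{d+1}$.
\end{prop}

\begin{proof}
(i) Put
\[
K=\begin{pmatrix}0&(1-z)I\\-\epsilon(1-\bar z)I&0\end{pmatrix},\qquad
G=\begin{pmatrix}(1-\bar z)^{-1}I&0\\0&I\end{pmatrix}.
\]
Multiplying out, using \eqref{E-unitary} and $(1-z)+(1-\bar z)=(1-z)(1-\bar z)$, gives
\[
H(\alpha)=G^*\alpha^*K\alpha G .
\]
We have $K^*=-\epsilon K$ and $\det\alpha^*\det\alpha=1$. So $H(\alpha)$ is $(-\epsilon)$--hermitian with determinant $\epsilon^m$. The two special values follow from \eqref{E-H} and \eqref{E-unitary}.

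(ii) The same calculation applies to any continuous $\alpha\colon T^d\to U_m^\epsilon(\C)$, so we may deform $\alpha$. If $\epsilon=-1$, then $H(\alpha)=i\Delta_{-i}^*H(\hat\alpha)\Delta_{-i}$. We may therefore assume that $\epsilon=1$ and that $\alpha$ takes values in the compact subgroup. Multiplying $\alpha$ on the left by $\diag(f_-^{-1},f_-^{-1})$ does not change $H(\alpha)$. So we may further assume that
\[
A=D=(u+I)/2,\qquad B=C=(u-I)/2,
\]
where $u\colon T^d\to U(m)$ and $[u]=\sig\alpha$.

Then $iH(\alpha)$ is obtained by substituting the unitary matrix $u$ into a fixed family $M(u,z)$ of invertible hermitian $2\times2$ matrices on $T^2$. The upper left entry of $M$ is $-\frac12\operatorname{Im}u$. Its upper right entry is $i$ at $u=1$ and $i\bar z$ at $u=-1$. By Lemma \ref{L-two}, $M$ is homotopic to $2Q_u-I$.

Substitute the matrix $u$ into this homotopy by the continuous functional calculus. The matrices obtained are invertible and hermitian, as one sees by diagonalizing $u$ at each point. The homotopy ends at $2Q_u-I$, now for the matrix-valued $u$. Thus $V_+\cong E_u$, and \eqref{E-clutch} gives $\sig H(\alpha)=2[E_u]-2m=\pm2[u]\theta_{d+1}$.
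\end{proof}

\section{An explicit form of rank $2n$ representing $E_8\times T^{2n}$}\label{S-main}

Return to the matrices of the Introduction, with $N\geqslant6n^2-5n$ odd. Put
\[
N_m=N-\sum_{j=1}^{m-1}(12j+1)=N-(6m^2-5m-1).
\]
Then $N_n\geqslant1$, and $N_m\geqslant12m+2$ for $m<n$. Propositions \ref{P-start}, \ref{P-integral} and \ref{P-double} show by induction that $\alpha_m\in\mathcal U_m^{(-1)^{m-1}}(2m-1,N_m)$ for $m\leqslant n$, and that
\begin{equation}\label{E-alpha}
\sig\alpha_n=\pm2^{n+2}\theta_1\cdots\theta_{2n-1}.
\end{equation}

\begin{thm}\label{T-main}
Let $n\geqslant1$ and $k\neq0$. The $2n\times2n$ matrix $\Psi_{n,k}$ is a nonsingular $(-1)^n$--quadratic form over $\Z[\Z^{2n}]$. For one of the two orientations of $T^{2n}$, independent of $k$, it represents $k(E_8\times T^{2n})$. No form of rank less than $2n$ represents this class.
\end{thm}

\begin{proof}
By Proposition \ref{P-form}(i), the matrix $\lambda=H(\alpha_n^k)$ is invertible and $(-1)^n$--hermitian, and $\lambda-J_{(-1)^n}$ is reduced. By Lemma \ref{L-refine}(i), $\Psi=\Psi_{n,k}$ has symmetrization $\lambda$, and $\Psi-\eta$ is reduced.

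Set $z_j=1$ for some $j<2n$. Then $\alpha_n^k$ becomes $I$ and $\lambda$ becomes $J_{(-1)^n}$. By Lemma \ref{L-refine}(ii), applied to $\Psi-\eta$, the form becomes hyperbolic.

Set $z_{2n}=1$ instead. By Proposition \ref{P-form}(i), the lower right block of $\Psi$ becomes a reduced matrix with zero symmetrization. By Lemma \ref{L-refine}(ii), the last $n$ basis vectors then span a lagrangian.

So the class of $\Psi$ is killed by every substitution $z_j=1$. By Theorem \ref{T-split} it equals $k'(E_8\times T^{2n})$ for some integer $k'$. By \eqref{E-alpha} and Proposition \ref{P-form}(ii),
\[
\sig\lambda=\pm2^{n+3}k\,\theta_1\cdots\theta_{2n},
\]
with a sign independent of $k$. Proposition \ref{P-generator} gives $k'=\pm k$, and reversing the orientation of $T^{2n}$ changes the sign. The last assertion is Proposition \ref{P-lower}(i).
\end{proof}

\begin{example}
For $n=1$ take $N=1$ in \eqref{E-start}. The skew-hermitian matrix underlying the rank $2$ representative of $E_8\times T^2$ is
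\[
\begin{pmatrix}AC&AD-\bar z_2BC\\ z_2BC-AD&-(1-z_2)(1-\bar z_2)BD\end{pmatrix},
\]
of determinant $(AD-BC)^2=1$. The form of Theorem \ref{T-MR} has rank $16$ in this case.
\end{example}

\section{The odd-dimensional groups}\label{S-odd}

Automorphisms can be composed without increasing the rank, so in odd dimensions we obtain more. The classes in the next theorem form a complement to the torsion subgroup of $L_j(\Lambda_d)$.

\begin{thm}\label{T-odd}
Let $j$ be odd, and let
\[
\xi=\sum_{|S|\equiv j\ ({\rm mod}\ 4)}k_S\,(E_8\times T^S)\in L_j(\Lambda_d)
\]
be nonzero. Let $\ell$ be the largest value of $|S|$ with $k_S\neq0$. The least rank of an automorphism representing $\xi$ is $\ell+1$. In particular the least rank for $E_8\times T^{2n-1}$ is $2n$, and it is attained by $\alpha_n$ or $\alpha_n^{-1}$.
\end{thm}

\begin{proof}
By Lemma \ref{L-refine}(iii), $\alpha_n$ defines an element of $L_{2n-1}(\Lambda_{2n-1})$. It becomes $I$ when any variable is set equal to $1$, so its class is $k'(E_8\times T^{2n-1})$ for some integer $k'$.

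Let $\beta$ be any automorphism representing $E_8\times T^{2n-1}$. Since $L_{2n-1}(\Z)=0$, we may multiply $\beta$ by a constant automorphism so that $\beta-I$ is reduced. By Proposition \ref{P-form}(i) and Lemma \ref{L-refine}(i), $H(\beta)$ is the symmetrization of a nonsingular quadratic form over $\Lambda_{2n}$. Proposition \ref{P-form}(ii) and \eqref{E-alpha} give
\[
k'\sig H(\beta)=\pm2\,\sig(\alpha_n)\,\theta_{2n}=\pm2^{n+3}\theta_1\cdots\theta_{2n}.
\]
By Proposition \ref{P-generator}, the top coefficient of $\sig H(\beta)$ is divisible by $2^{n+3}$. Hence $k'=\pm1$.

It follows that, for $|S|=2n-1$, the class $\pm E_8\times T^S$ is represented by $\alpha_n$ in the variables indexed by $S$. Stabilizing these automorphisms to rank $\ell+1$ and multiplying suitable powers represents $\xi$. Conversely, \eqref{E-alpha} shows that $\sig\xi$ has a nonzero term of degree $\ell$. Proposition \ref{P-lower}(iii) then excludes any smaller rank.
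\end{proof}

\section{Normal maps}\label{S-normal}

For $m\geqslant2$ let $M_0^{4m}\to S^{4m}$ be the normal map of the $E_8$ plumbing. Its product with $T^{2n}$ has surgery obstruction $E_8\times T^{2n}$ \cite[Sections 4 and 5]{MR}.

\begin{cor}
Among the $(2m+n)$--connected normal maps bordant to
\[
M_0^{4m}\times T^{2n}\to S^{4m}\times T^{2n},
\]
the least rank of the kernel module is $2n$.
\end{cor}

\begin{proof}
The kernel form of such a map represents $E_8\times T^{2n}$, so it has rank at least $2n$. By Theorem \ref{T-main}, it becomes isomorphic to the sum of $\pm\Psi_{n,1}$ and a hyperbolic form after hyperbolic planes are added. Hyperbolic planes can be added by surgeries on trivial spheres, and removed by surgeries in the middle dimension \cite[Chapter 5]{Wa}. So $\pm\Psi_{n,1}$ itself occurs as a kernel form.
\end{proof}

\begin{rem}
(i) The construction of \cite{BFMW} concerns the top component of the obstruction, and one may vary the lower components. Proposition \ref{P-lower}(ii) shows that the rank must grow linearly with $n$ even then. We have not determined whether a rank between $n+1$ and $2n-1$ can occur in this way. Nor have we determined the least rank of an arbitrary even-dimensional class, or of the Arf invariant classes, which the signature does not detect.

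(ii) The quantity minimized here is the rank. The exponents occurring in $\Psi_{n,1}$ are much larger than those in Theorem \ref{T-MR}. So the passage to a controlled form in \cite[Section 10]{MR} calls for a larger finite cover, and we claim no saving in the size of that controlled form.
\end{rem}

\end{document}
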